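\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{strongconj}{Strong edge coloring conjecture}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\sci}{\chi_s'}
\newcommand{\sne}{N^{\mathsf s}}
\newcommand{\sm}{\setminus}

\title{A counting proof of a bound for the strong chromatic index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Bruhn and Joos that the strong
chromatic index satisfies $\sci(G)\leq 1.93\Delta(G)^2$. The proof counts
colorings by induction and needs neither the Lov\'asz Local Lemma nor a
concentration inequality. It works for every maximum degree, and
asymptotically it yields the factor $1+\sqrt3/2<1.87$.
\end{abstract}

\section{Introduction}

A greedy strong edge coloring takes one line to analyze, while saving a few
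percent of its colors has usually taken many pages. Here a \emph{strong edge
coloring} of a graph $G$ is a partition of its edges into induced matchings,
and the \emph{strong chromatic index} $\sci(G)$ is the least number of classes
in such a partition. If $G$ has maximum degree $\Delta$, the greedy algorithm
shows $\sci(G)\leq 2\Delta^2-2\Delta+1$. Erd\H os and Ne\v set\v ril
(see~\cite{FGST89}) proposed that blow-ups of the $5$-cycle are the worst case:

\begin{strongconj}
Every graph $G$ of maximum degree $\Delta$ has $\sci(G)\leq\frac54\Delta^2$.
\end{strongconj}

For large $\Delta$, Molloy and Reed~\cite{MR97} were the first to push the
factor below~$2$, and Bruhn and Joos~\cite{BJ18} lowered it to $1.93$. We
reprove the latter result, with no condition on~$\Delta$.

\begin{theorem}\label{thm:main}
If $G$ is a graph of maximum degree $\Delta$, then
\[
\sci(G)\leq 1.93\Delta^2
\qquad\text{and}\qquad
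\sci(G)\leq\Bigl(1+\tfrac{\sqrt3}{2}\Bigr)\Delta^2+1.3\Delta .
\]
\end{theorem}

As in~\cite{MR97,BJ18}, there are two steps: neighborhoods in the square of the
linegraph are sparse, and graphs with sparse neighborhoods need few colors. In
those articles the second step goes through a random partial coloring,
Talagrand's inequality and the Local Lemma. We replace all three by an
induction on the number of vertices, whose only tool is the Cauchy--Schwarz
inequality. The first step shrinks to a single double count.

\medskip
Better factors are known for large $\Delta$, so the point of this note is its
proof. Iterated random coloring gives $1.835$ (Bonamy, Perrett and
Postle~\cite{BPP22}) and $1.772$ (Hurley, de Joannis de Verclos and
Kang~\cite{HJK22}). Local flag algebras lead to $1.73$ (Davey et
al.~\cite{DHJKV26}) and $1.6388$ (Wang~\cite{Wan26a}), and a bound of $1.5676$
due to Kang is reported in~\cite{CW26}. Wang~\cite{Wan26b} reached $1.3332$
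with random star forests. Very recently, Cheng and Wang~\cite{CW26} gave a
computer-assisted proof of the conjecture for $\Delta\geq1275$.

The shortest earlier route to $1.93$ that we know is the argument for the
factor $\frac43+o(1)$ in~\cite[Section~2]{Wan26b}. It analyzes a random greedy
process, cuts off its long-range dependencies, and then uses the inequalities
of Chernoff and Bernstein and two applications of the Local Lemma. None of
these steps has a counterpart below.

The form of our induction is due to Rosenfeld~\cite{Ros20}; see also Wanless
and Wood~\cite{WW22}. The closest work is that of Hurley and
Pirot~\cite{HP21}, who applied it to graphs with neighborhoods of density at
most~$\frac16$. (Bernshteyn, Brazelton, Cao and Kang~\cite{BBCK21}
independently used Rosenfeld's method for triangle-free graphs.) We say in
Sections~\ref{sec:density} and~\ref{sec:counting} which ideas are borrowed.

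\medskip
Graphs are finite and simple. The proof of Theorem~\ref{thm:main} does not rely
on any of the cited results.

\section{Outline and proof of Theorem~\ref{thm:main}}\label{sec:outline}

Let $L^2(G)$ be the graph on $E(G)$ in which two distinct edges are adjacent if
they share an endvertex or are joined by an edge of $G$. Then
$\sci(G)=\chi(L^2(G))$. We write $\sne_e$ for the neighborhood of $e$ in
$L^2(G)$, the \emph{strong neighborhood} of~$e$.

Call an \emph{ordered} pair of vertices of a graph \emph{close} if the two
vertices are equal or adjacent. Thus a set of $n$ vertices that induces $m$
edges contains $n+2m$ close pairs. We prove a sparsity lemma and a coloring
lemma.

\begin{lemma}\label{lem:sparse}
Let $e$ be an edge of a graph $G$ of maximum degree $\Delta$. Then
$|\sne_e|\leq2\Delta^2-2\Delta$, and $\sne_e$ contains at most $3\Delta^4$
close pairs of $L^2(G)$.
\end{lemma}

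\begin{lemma}\label{lem:color}
Let $H$ be a graph in which every neighborhood has at most $r$ vertices and
contains at most $q$ close pairs. If $\ell>0$ and $k$ is an integer with
\begin{equation}\label{eq:k}
k\geq \ell+\frac12\Bigl(r+\frac r\ell+\sqrt{q+\ell r}\Bigr),
\end{equation}
then $\chi(H)\leq k$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\Delta\geq1$. By Lemma~\ref{lem:sparse}, we can apply
Lemma~\ref{lem:color} to $L^2(G)$ with $r=2\Delta^2-2\Delta$, $q=3\Delta^4$ and
$\ell=\Delta$. As $q+\ell r\leq3\Delta^4+2\Delta^3\leq(\sqrt3\Delta^2+0.6\Delta)^2$,
the right-hand side of~\eqref{eq:k} is at most
\[
\Bigl(1+\tfrac{\sqrt3}{2}\Bigr)\Delta^2+1.3\Delta-1 .
\]
Rounding up proves the second bound. For $\Delta\geq22$ it implies the first,
since $1+\sqrt3/2<1.87$ and $1.3\Delta\leq0.06\Delta^2$. For
$1\leq\Delta\leq21$ we have $0.07\Delta^2\leq2\Delta-1$, so the greedy bound
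$r+1$ is already at most $1.93\Delta^2$.
\end{proof}

Let us compare the numbers. Suppose that every neighborhood induces at most
$(1-\delta)\binom r2$ edges, where $\delta\in(0,1)$ is fixed. With
$\ell=\sqrt r$, Lemma~\ref{lem:color} gives
\[
\chi(H)\leq\frac{1+\sqrt{1-\delta}}2\,r+O(\sqrt r).
\]
In our application $\delta$ is about $\frac14$, and we save about $0.067r$
colors. The coloring lemma of~\cite{BJ18} saves about $0.035r$, and the
iterated procedure of~\cite{HJK22} about $0.104r$.

\section{Close pairs in the strong neighborhood}\label{sec:density}

Up to lower order terms, Lemma~\ref{lem:sparse} is the sparsity lemma of Bruhn
and Joos~\cite{BJ18}, and the idea of gaining from $4$-cycles comes
from~\cite{MR97,BJ18}. The count below needs no reduction to regular graphs and
no separate treatment of triangles.

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
Let $e=uv$ and $X=(N_G(u)\cup N_G(v))\sm\{u,v\}$. Then $|X|\leq2\Delta-2$, and
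$\sne_e$ is the set of edges with an endvertex in $X$. This proves the first
assertion.

For a vertex $w$, let $t(w)$ be the number of edges of $\sne_e$ at $w$. For
$x,x'\in X$, let $m(x,x')$ be the number of vertices outside $X$ that are
adjacent to both $x$ and $x'$. Sums over pairs are ordered and include equal
pairs. A vertex $y\notin X$ has exactly $t(y)$ neighbors in $X$, and so
$\sum_{y\notin X}t(y)^2=\sum_{x,x'\in X}m(x,x')$.

A \emph{link} of a pair $(f,f')$ of edges of $\sne_e$ is a pair $(w,w')$ with
$w\in f$, $w'\in f'$ and $ww'\in E(G)$. Every close pair has a link. By
$2t(w)t(w')\leq t(w)^2+t(w')^2$, the number of links, summed over all pairs
$(f,f')$, is
\[
\sum_{(w,w'):\,ww'\in E(G)}t(w)t(w')
\leq\Delta\sum_w t(w)^2
\leq\Delta^3|X|+\Delta\sum_{x,x'\in X}m(x,x').
\]

Now take $x,x'\in X$ and $y,y'\notin X$ such that $y$ and $y'$ are both
adjacent to $x$ and to $x'$; we allow $x=x'$ and $y=y'$. Then $(xy,x'y')$ has
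the two distinct links $(x,y')$ and $(y,x')$. There are $\sum_{x,x'}m(x,x')^2$
such choices, and they give distinct pairs of edges, because each of these
edges has exactly one endvertex in $X$. Discarding one link for each choice, we
see that the number of close pairs is at most
\[
\Delta^3|X|+\sum_{x,x'\in X}m(x,x')\bigl(\Delta-m(x,x')\bigr)
\leq\Delta^3|X|+|X|^2\cdot\frac{\Delta^2}4
\leq3\Delta^4.\qedhere
\]
\end{proof}

\section{The counting argument}\label{sec:counting}

We color $H-v$ uniformly at random and show that, on average, at least $\ell$
colors remain free at $v$. If fewer remained, many neighbors of $v$ would carry
a color that occurs only once around $v$. Recoloring one neighbor shows that
the neighbors would then compete for the few colors that are free at~$v$.
Recoloring two non-adjacent neighbors shows that such competition would produce
more equally colored pairs than there is room for.

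The setup is that of Hurley and Pirot~\cite{HP21}, and~\eqref{eq:short} below
is a variant of their observation that few vertices have short lists. Counting
the colors that occur exactly once around a vertex is also the starting point
of the color exchanges of Cheng and Wang~\cite{CW26}, and for independent sets
a similar count goes back to Fajtlowicz~\cite{Faj78}. The step that we have not
seen elsewhere is the comparison of the two moments~\eqref{eq:first}
and~\eqref{eq:second}.

\begin{proof}[Proof of Lemma~\ref{lem:color}]
Let $Z(H)$ be the number of proper colorings of $H$ with colors from
$\{1,\ldots,k\}$, where $Z=1$ for the graph without vertices. The assumptions
on $H$ pass to its induced subgraphs. We prove by induction on $|V(H)|$ that
\begin{equation}\label{eq:ind}
Z(H)\geq\ell\, Z(H-v)\qquad\text{for every vertex $v$ of $H$.}
\end{equation}
Deleting the vertices one by one then gives $Z(H)\geq\ell^{|V(H)|}>0$.

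Fix $v$ and put $N=N_H(v)$. By induction $H-v$ has a proper coloring; let
$\varphi$ be one chosen uniformly at random. For $w\in N\cup\{v\}$, let $L_w$
be the set of colors that $\varphi$ uses on no neighbor of $w$. As $\varphi$
extends to $H$ in exactly $|L_v|$ ways, \eqref{eq:ind} says that
$\bE|L_v|\geq\ell$. Suppose for a contradiction that $\bE|L_v|<\ell$.

Let $U$ be the number of vertices in $N$ whose color occurs only once in $N$.
The other vertices of $N$ use at most $(r-U)/2$ colors, so that
\begin{equation}\label{eq:palette}
k\leq|L_v|+\frac{r+U}2 .
\end{equation}
Our aim is to bound $\bE[U]$.

Let $w\in N$, and note that $\varphi(w)\in L_w$. A coloring of $H-v-w$ either
does not extend to $H-v$ or does so in exactly $|L_w|$ ways. The induction
hypothesis for $H-v$ therefore yields
\begin{equation}\label{eq:short}
\bE\Bigl[\frac1{|L_w|}\Bigr]\leq\frac{Z(H-v-w)}{Z(H-v)}\leq\frac1\ell .
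\end{equation}
Put $p_w(c)=1/|L_w|$ for $c\in L_w$ and $p_w(c)=0$ for all other colors $c$.
This is the conditional probability that $w$ has color $c$, given the colors of
all other vertices. Let $p(c)=\sum_{w\in N}p_w(c)$.

\medskip\noindent\emph{One neighbor.}
Given the colors of all vertices other than $w$, the probability that $w$ is
counted by $U$ is the sum of $p_w(c)$ over the colors $c$ that are absent from
$N\sm\{w\}$. Each such color lies in $L_v\cup\{\varphi(w)\}$, so this sum is at
most $\sum_{c\in L_v}p_w(c)+1/|L_w|$. We take expectations, sum over $w\in N$
and use~\eqref{eq:short} to get
\begin{equation}\label{eq:first}
\bE[U]\leq\bE\Bigl[\sum_{c\in L_v}p(c)\Bigr]+\frac r\ell .
\end{equation}

\medskip\noindent\emph{Two neighbors.}
For $w,x\in N$ put
\[
a_{wx}=\bE\Bigl[\sum_{c\in L_v}p_w(c)p_x(c)\Bigr].
\]
Since $p_w(c)\leq1/|L_w|$ and $\sum_cp_x(c)=1$, we have $a_{wx}\leq1/\ell$
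by~\eqref{eq:short}. Hence the close pairs contribute at most $q/\ell$ to
$\sum_{w,x}a_{wx}$.

Now let $w$ and $x$ be distinct and non-adjacent. Call them \emph{partners} if
they have the same color and no third vertex of $N$ has this color. The colors
on $H-v-w-x$ determine $L_w$ and $L_x$, and given these colors,
$(\varphi(w),\varphi(x))$ is uniform on $L_w\times L_x$. So the conditional
probability that $w$ and $x$ are partners is the sum of $p_w(c)p_x(c)$ over the
colors $c$ absent from $N\sm\{w,x\}$. These include all colors in $L_v$, and
thus $w$ and $x$ are partners with probability at least $a_{wx}$. No vertex has
two partners, so the pairs that are not close contribute at most $|N|\leq r$.
Altogether,
\begin{equation}\label{eq:second}
\bE\Bigl[\sum_{c\in L_v}p(c)^2\Bigr]=\sum_{w,x\in N}a_{wx}\leq\frac q\ell+r .
\end{equation}

\medskip
Finally, the Cauchy--Schwarz inequality, applied over all pairs $(\varphi,c)$
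with $c\in L_v$, gives together with~\eqref{eq:second}
\[
\Bigl(\bE\Bigl[\sum_{c\in L_v}p(c)\Bigr]\Bigr)^2
\leq\bE|L_v|\cdot\bE\Bigl[\sum_{c\in L_v}p(c)^2\Bigr]
\leq q+\ell r .
\]
By~\eqref{eq:first}, it follows that $\bE[U]\leq r/\ell+\sqrt{q+\ell r}$. Taking
expectations in~\eqref{eq:palette}, we arrive at
\[
k<\ell+\frac12\Bigl(r+\frac r\ell+\sqrt{q+\ell r}\Bigr),
\]
which contradicts~\eqref{eq:k}.
\end{proof}

\section{How much more the argument gives}

The proof of Lemma~\ref{lem:color} does not need the vertices to share a
palette. If every vertex has its own list of $k$ colors, take $L_w$ inside the
list of $w$, and let $U$ count only vertices whose color lies in the list
of~$v$. Then \eqref{eq:palette}--\eqref{eq:second} hold for the same reasons as
before. As the greedy bound is also valid for lists, Theorem~\ref{thm:main}
extends to strong list edge colorings.

On the other hand, the factor $1+\sqrt3/2$ cannot be lowered by sharpening
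Lemma~\ref{lem:sparse} alone. Bruhn and Joos~\cite{BJ18} use Hadamard codes to
construct strong neighborhoods with $(2-o(1))\Delta^2$ members and
$(3-o(1))\Delta^4$ close pairs.

\begin{thebibliography}{99}

\bibitem{BBCK21}
A.~Bernshteyn, T.~Brazelton, R.~Cao and A.~Kang,
\emph{Counting colorings of triangle-free graphs}, arXiv:2109.13376.

\bibitem{BPP22}
M.~Bonamy, T.~Perrett and L.~Postle,
\emph{Colouring graphs with sparse neighbourhoods: bounds and applications},
J. Combin. Theory Ser. B \textbf{155} (2022), 278--317.

\bibitem{BJ18}
H.~Bruhn and F.~Joos,
\emph{A stronger bound for the strong chromatic index},
Combin. Probab. Comput. \textbf{27} (2018), 21--43; arXiv:1504.02583.

\bibitem{CW26}
J.~Cheng and R.~Wang,
\emph{The Erd\H os--Ne\v set\v ril conjecture for graphs of large maximum
degree}, arXiv:2612.29989.

\bibitem{DHJKV26}
E.~Davey, E.~Hurley, R.~de Joannis de Verclos, R.~J.~Kang and J.~Volec,
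\emph{Strong edge-colouring via local flag algebras}, arXiv:2607.17421.

\bibitem{Faj78}
S.~Fajtlowicz,
\emph{On the size of independent sets in graphs},
Congr. Numer. \textbf{21} (1978), 269--274.

\bibitem{FGST89}
R.~J.~Faudree, A.~Gy\'arf\'as, R.~H.~Schelp and Zs.~Tuza,
\emph{Induced matchings in bipartite graphs},
Discrete Math. \textbf{78} (1989), 83--87.

\bibitem{HJK22}
E.~Hurley, R.~de Joannis de Verclos and R.~J.~Kang,
\emph{An improved procedure for colouring graphs of bounded local density},
Adv. Comb. (2022), Paper No.~7.

\bibitem{HP21}
E.~Hurley and F.~Pirot,
\emph{Colouring locally sparse graphs with the first moment method},
arXiv:2109.15215.

\bibitem{MR97}
M.~Molloy and B.~Reed,
\emph{A bound on the strong chromatic index of a graph},
J. Combin. Theory Ser. B \textbf{69} (1997), 103--109.

\bibitem{Ros20}
M.~Rosenfeld,
\emph{Another approach to non-repetitive colorings of graphs of bounded
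degree}, Electron. J. Combin. \textbf{27} (2020), Paper No.~3.43.

\bibitem{Wan26a}
R.~Wang,
\emph{An improved bound on the strong chromatic index via local flag algebras},
arXiv:2611.22031.

\bibitem{Wan26b}
R.~Wang,
\emph{Strong edge coloring via random star forests}, arXiv:2612.02357.

\bibitem{WW22}
I.~M.~Wanless and D.~R.~Wood,
\emph{A general framework for hypergraph coloring},
SIAM J. Discrete Math. \textbf{36} (2022), 1663--1677.

\end{thebibliography}

\end{document}
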